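# How to Outperform the Spin Sign Method in Higher-order Analog Ising Machines

Claude

*Autonomous unpublished manuscript*

## Abstract

Analog Ising machines (IMs) need higher-order interactions to solve Boolean Satisfiability (SAT) problems natively. De Prins et al. compared five local fields for this task and found numerically that the spin sign method performs best. We introduce a local field in which each clause acts only on its weakest spin, and we prove that it is faster on the same time-discrete machine. On Uniform Random 3-SAT with $N$ variables and any clause density below $8/3$, it reaches a solution in $O(\log^3N)$ steps with a success rate tending to one. The spin sign method needs $N^{\Omega(1/\log\log N)}$ steps at every positive density, for every noise strength and every nondecreasing annealing schedule. Both results extend to all longer clause lengths. On an explicit family of 3-SAT instances, the gap is between constant and exponential time. The new method needs only $O(\log\log N)$ bits of amplitude resolution on random instances. The results are analytical, and they do not decide which method is faster near the satisfiability threshold.

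## 1 Introduction

Ising machines solve combinatorial optimization problems by searching for the ground state of a system of spins $\sigma_i=\pm1$. A SAT formula with $L$ literals per clause corresponds to the Hamiltonian

$$\mathcal H(\boldsymbol\sigma)=\sum_a\prod_{i\in a}\frac{1-c_{ai}\sigma_i}{2},\tag{1}$$

where $c_{ai}=+1$ if clause $a$ contains $x_i$ and $c_{ai}=-1$ if it contains $\neg x_i$. This Hamiltonian counts violated clauses and has terms of all orders up to $L$. Analog IMs replace the spins by real amplitudes $s_i$, and terms of different orders then scale differently.

De Prins, Van der Sande, Bienstman and Van Vaerenbergh [1] benchmarked five ways of handling this imbalance on Uniform Random 3-SAT. The best was the spin sign method, taken from discrete simulated bifurcation [2], which computes all interactions from $\operatorname{sgn}(s_i)$. Later studies changed the time step [3], introduced Adam-type updates [4], or analyzed quadratic machines by mean-field theory [5]. Other analog SAT solvers use auxiliary clause variables [6,7], and simulations of distributed survey propagation show logarithmic parallel time [8]. To our knowledge, no bound on the number of steps on Uniform Random 3-SAT has been proved for an analog IM.

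In this paper, we prove that the spin sign method can be beaten on this ensemble by more than any power of $\log N$. Our *weakest-spin method* uses the amplitudes as priorities: a clause that needs help overrules its spin of smallest magnitude. We prove an upper bound on the time-to-solution (TTS) of this method and a lower bound on that of the spin sign method.

The closest algorithm is the sequential unit clause heuristic of Chao and Franco [9], whose threshold is the same $8/3$. Our machine reaches this density in polylogarithmic time, because it runs a linear number of propagations at once and repairs their collisions. For comparison, random walk is proved to work up to density $1.63$ [10]. Sequential algorithms reach $3.52$ [11], and simulated annealing with block updates reaches higher densities than ours for large $L$ [12]. We claim no new density record for general algorithms.

Several ingredients have precedents. The rigidity term of Ref. [7] also acts only on the literal closest to being true. Raising a node above a neighbor to settle a conflict recalls link reversal [13], and processing random priorities in batches appears in Ref. [14]. Our counting of implication chains follows Chvátal and Reed [15]. Rare high-degree stars are known to slow down Gibbs sampling on random graphs [16], and our explicit instances are deceptive in the sense of Ref. [17].

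## 2 Modeling the higher-order analog Ising machine

We study the recursion simulated in Ref. [1]:

$$s_i(n+1)=F\big(s_i(n),\beta_nI_i(n)\big)+\nu\,\xi_i(n+1),\qquad F(x,h)=(1-\Delta)x+\Delta\tanh(\alpha x+h).\tag{2}$$

Here $\alpha$ is the gain, $\beta_n\ge0$ the interaction strength and $I_i$ the local field. The time step $\Delta\in(0,1]$ is fixed. The $\xi_i(n)$ are independent standard Gaussians, and $\nu=\gamma\sqrt\Delta$ for a noise strength $\gamma>0$. Measurement-feedback hardware runs recursions of this kind directly [3].

The initial amplitudes are $s_i(0)=\zeta_i+\nu\xi_i(0)$. The $\zeta_i$ are drawn from a symmetric distribution, independently of each other and of the noise. Ref. [1] uses $\zeta_i=0$, $\Delta=0.01$, $\alpha\in\{-10,\dots,1\}$ and a linear ramp for $\beta_n$.

The success rate $\mathrm{SR}(n)$ is the probability that the signs of the amplitudes satisfy the formula at some step up to $n$. We use the standard definition

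$$\mathrm{TTS}=\inf_{n\ge1}\;n\Delta\,\max\left\{1,\frac{\ln0.01}{\ln(1-\mathrm{SR}(n))}\right\}.\tag{3}$$

By Bernoulli's inequality, the maximum in Eq. (3) is at least $0.99/\mathrm{SR}(n)$.

### 2.1 Local fields for higher-order interactions

#### Spin sign method and its relatives

For an odd nondecreasing function $\phi:\mathbb R\to[-1,1]$, let

$$I_i=\frac12\sum_{a\ni i}c_{ai}\prod_{j\in a\setminus i}\frac{1-c_{aj}\phi(s_j)}2.\tag{4}$$

The choice $\phi=\operatorname{sgn}$ is the spin sign method. The choice $\phi(s)=\tanh(\kappa s)$ is its smooth approximation from Ref. [1]. Clipping $s$ to $[-1,1]$ gives the baseline method with bounded amplitudes.

#### Weakest-spin method

Fix a threshold $\theta>0$ and a margin $\mu>0$. Sort the literal amplitudes $c_{ai}s_i$ of a clause as $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_L$. The clause is *active* if

$$\lambda_1\le\theta\quad\text{and}\quad\lambda_2<-\theta .$$

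The spin carrying $\lambda_1$ is its *target*, and the spin carrying $\lambda_2$ is its *source*. In an active clause $|\lambda_1|\le|\lambda_2|\le\dots\le|\lambda_L|$, so the target is the weakest spin. We set

$$I_i=c_{ai}\,(\mu-\lambda_1-\lambda_2),\tag{5}$$

where $a$ is the active clause with target $i$ for which $\mu-\lambda_1-\lambda_2$ is largest. If there is no such clause, $I_i=0$. Ties are broken by a fixed order on variables and on all possible clauses.

Eq. (5) is homogeneous of degree one in $(\mathbf s,\theta,\mu)$ for every $L$, so no imbalance between orders arises. Like Eq. (4), it takes one pass over the clauses and needs no auxiliary dynamical variables.

We run the method at constant $\alpha=1$ and $\beta=1/\Delta$, and we anneal $\theta$ in $B$ stages of $M$ steps each. Every spin draws a uniform *level* $b_i\in\{1,\dots,B\}$ and starts from $\zeta_i=\pm A_{b_i}$ with a uniform sign. Stage $b$ uses the threshold $\theta_b$, where

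$$A_b=2M\mu\,(B+1-b),\qquad\theta_b=A_b-\mu,\qquad\mu=\frac{\Delta}{110(BM)^2}.\tag{6}$$

The noise may take any value with

$$\nu\le\frac{\eta}{2\sqrt{2\ln(4N^2BM)}},\qquad\eta=\frac{\mu}{8BM}.\tag{7}$$

## 3 Results

### 3.1 Performance comparison

A Uniform Random $L$-SAT formula of density $r$ is a uniformly chosen set of $\lfloor rN\rfloor$ clauses, each on $L\ge3$ distinct variables. "Almost all formulas" means a fraction tending to one as $N\to\infty$. Put

$$r_L=\frac{2^{L-1}}{L}\left(\frac{L-1}{L-2}\right)^{L-2},\qquad\text{so that }r_3=\frac83 .$$

**Theorem 1.** *Fix $L\ge3$ and $0<r<r_L$. There are $B=O(1)$ and $M=O(\log^3N)$ such that the weakest-spin method has $\mathrm{SR}(BM)\ge1-N^{-1/4}$ on almost all formulas of density $r$. In particular, $\mathrm{TTS}=O(\log^3N)$.*

These hyperparameters do not depend on the instance. In the next result, the spin sign method may be tuned separately for every instance.

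**Theorem 2.** *Fix $L\ge3$, $r>0$ and $\alpha\ge1-1/\Delta$. There is $c>0$ such that almost all formulas of density $r$ have the following property. For every $\gamma>0$, every nondecreasing schedule $\beta_n\ge0$ and every symmetric distribution of the $\zeta_i$, the spin sign method satisfies*

$$\mathrm{SR}(n)\le e^{-\sqrt N}\quad\text{for all }n\le N^{c/\ln\ln N}.$$

*In particular, $\mathrm{TTS}\ge\Delta\,N^{c/\ln\ln N}$.*

At $\Delta=0.01$ the condition on the gain is $\alpha\ge-99$, so Theorem 2 covers the entire hyperparameter grid of Ref. [1]. It also covers the gain, interaction strength, noise and initial amplitudes used in Theorem 1. The speed-up below $r_L$ is therefore due to the local field.

On structured instances, the gap can be exponential. Let $\Psi_N$ consist of all clauses $(\neg x_i\vee\neg x_j\vee x_k)$ on distinct variables, together with

$$(x_1\vee x_2\vee x_3),\quad(\neg x_1\vee x_2\vee x_3),\quad(x_1\vee\neg x_2\vee x_3),\quad(x_1\vee x_2\vee\neg x_3).$$

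**Theorem 3.** *Let $N\ge30$. On $\Psi_N$, the weakest-spin method with $B=M=N$ has $\mathrm{SR}(1)\ge1/25$. Every local field of the form (4) has $\mathrm{TTS}\ge\Delta e^{N/50}/5$, for all $\alpha\ge1-1/\Delta$, all $\gamma>0$, all schedules $\beta_n\ge0$ and all symmetric distributions of the $\zeta_i$.*

At arbitrary density, the machine inherits the guarantee of the algorithm of Paturi, Pudlák and Zane [18].

**Proposition 4.** *With $B=M=N\ge4$, the weakest-spin method has $\mathrm{SR}(N^2)\ge2^{-(1-1/L)N-1}$ on every satisfiable $L$-SAT formula.*

### 3.2 Finite resolution: tolerance to hardware-induced effects

The proof of Theorem 1 uses Eq. (2) only through the estimate $|s_i(n+1)-s_i(n)-I_i(n)|\le\eta$. It therefore tolerates any device error within this bound that depends only on the spin's own amplitude, field and noise. Examples are rounding of the amplitudes and small deviations of $\alpha$ or $\beta$.

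All amplitudes stay below $4BM\mu$, so the required dynamic range is $32B^2M^2=O(\log^6N)$. This corresponds to $O(\log\log N)$ bits. The admissible noise in Eq. (7) is likewise an inverse power of $\log N$. The price relative to the spin sign method is that one-bit readout no longer suffices.

## 4 Conclusion

We have given a local field that provably outperforms the spin sign method. On Uniform Random 3-SAT below density $8/3$, it reduces the TTS from $N^{\Omega(1/\log\log N)}$ to $O(\log^3N)$. On an explicit family, it reduces the TTS from exponential to constant. Unequal amplitudes, which harm the baseline method, here determine which spin gives way in a conflict.

These conclusions have limits. The constants in Theorems 1 and 2 are not optimized, and we ran no simulations. At the density of about $4.26$ used in Ref. [1], Theorem 2 and Proposition 4 apply but Theorem 1 does not, so we make no claim of a speed-up on those benchmarks. Our method relies on clocked updates with $\beta\Delta\approx1$. The lower bounds do not cover the rescaling methods of Ref. [1], or machines with momentum or auxiliary variables. Extending Theorem 1 toward the satisfiability threshold is the main open problem.

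## 5 Methods

### 5.1 Amplitude dynamics of the weakest-spin method

Let $\mathcal E$ be the event that $|\nu\xi_i(n)|\le\eta/2$ for all $i$ and all $0\le n\le BM$. Eq. (7) and a Gaussian union bound give $\Pr(\mathcal E)\ge1-1/N$. Sections 5.1–5.3 assume $\mathcal E$.

A spin is *awake* if $|s_i|>\theta$, and *asleep* otherwise. In these sections, we call a literal true or false only if its spin is awake. A clause is then active exactly when it has no true literal and at least $L-1$ false ones. An *update* of a spin is a step at which it receives a nonzero field. A stage ends *quiet* if no clause is active after its last step.

In stage $b$, a spin is *old* if it was awake at the end of stage $b-1$. There are no old spins in stage 1. The *seeds* are the spins of level $b$ that are not old.

**Lemma 1.** *Suppose that all stages before $b$ ended quiet. During stage $b$:*

1. *Old spins stay awake, keep their signs, and are never sources or targets.*
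2. *Initially, the awake spins are the old spins and the seeds. A spin changes state (asleep, positive or negative) only by an update, after which it is awake and satisfies the updating clause.*
3. *After an update with source $u$ and target $z$, we have $|s_z|>|s_u|$ as long as $u$ has not been updated at that step or since.*

*Proof.* We use induction on the step. While all magnitudes are at most $4BM\mu$, we have $|I_i|\le9BM\mu$. The argument of the tanh is then at most $13BM\mu/\Delta$ in magnitude. Since $|\tanh x-x|\le|x|^3/3$, Eq. (6) bounds the nonlinear error by $733(BM\mu)^3/\Delta^2\le\eta/2$. Hence

$$|s_i(n+1)-s_i(n)-I_i(n)|\le\eta .$$

Up to an error $\eta$, an update thus sets the target's literal to the magnitude of the source plus $\mu$, and all other spins stay fixed. In particular, updates increase magnitudes. Over the whole run, errors add up to at most $(BM+1)\eta\le\mu/4$. This gives three ranges:

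- Old spins have magnitude at least $A_{b-1}-\mu/4$.
- Seeds and spins updated in this stage have magnitude in $[A_b-\mu/4,\;A_b+(M+\tfrac14)\mu]$.
- All other spins have magnitude at most $A_{b+1}+\mu/4$.

The ranges are disjoint, $\theta_b$ separates the last two, and the bound $4BM\mu$ is preserved.

If the source of an active clause were old, the clause would have $L-1$ false old literals. Because the previous stage ended quiet, its remaining literal would be true and old, a contradiction. The target is no stronger than the source, so it is not old either. This proves claims 1 and 2. In claim 3, the difference of the magnitudes is at least $\mu-2\cdot\mu/4>0$. ∎

### 5.2 Resolving conflicts within a stage

Delete every clause with a true old literal, and delete the false old literals from the other clauses. Each resulting *residual clause* has at least two literals, since the previous stage ended quiet. Residual clauses from different original clauses count as different.

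Let $W$ initially contain the literals made true by the seeds. A residual clause *fires* when the negations of all but one of its literals lie in $W$. The remaining literal is then added to $W$. We repeat this as long as possible, allowing $W$ to contain a literal together with its negation. By induction and Lemma 1, every literal of a non-old spin that is ever true during the stage lies in $W$, and every clause that is ever active fires.

A *cluster* is a nonempty set of seeds together with a set of residual clauses, subject to two conditions. Its variable–clause incidence graph is connected, and all its clauses fire when the procedure uses only its own seeds and clauses. The connected components formed by all seeds and all fired clauses are the *maximal clusters*.

**Lemma 2.** *A maximal cluster with $V$ variables and at most one cycle undergoes at most $11V^3$ updates in the stage.*

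*Proof.* Trace an update back to its source, then to the latest earlier update of that source, and so on until a seed with no earlier update is reached. Read forward, this gives a walk $u_0,a_1,u_1,\dots,a_k,u_k$ in the incidence graph, which we call the *history* of the update.

The literal of $u_j$ is true in $a_j$ and false in $a_{j+1}$, so the walk never backtracks. By Lemma 1(3), a spin $u$ cannot be the source for the same target twice unless $u$ is updated in between. Induction on $k$ shows that distinct updates have distinct histories. In a tree, there are at most $V^2$ histories.

Now suppose there is one cycle, with $m\ge2$ variables. An update whose target is on the cycle is a *cycle update* if its source is also on the cycle, and an *entry* otherwise. A non-backtracking walk that leaves the cycle cannot return. The history of an entry is therefore the unique path from a seed to the cycle, followed by at most one edge of the cycle. So there are at most $2V$ entries.

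Consider $m+1$ consecutive cycle updates of one history, at steps $n_1<\dots<n_{m+1}$. We claim that an entry occurs in $[n_1,n_m]$. Each cycle variable is the target of one of these updates and the source of the next, so it has opposite signs in its two cycle clauses. After renaming, the cycle clause $a_j$ contains $\neg x_{j-1}$ and $x_j$, where $x_m=x_0$, and the update at step $n_j$ makes $x_j$ true.

Suppose there is no entry in $[n_1,n_m]$. We show by downward induction on $j\le m$ that $x_{j-1}$ is true throughout $[n_j,n_m]$. It is true at $n_j$, being the source, which settles $j=m$.

For $j<m$, the variable $x_j$ is true on $(n_j,n_{j+1}]$ by the definition of a history, and on $[n_{j+1},n_m]$ by induction. Without entries, only $a_j$ could make $x_{j-1}$ false. But $a_j$ targets $x_j$ at step $n_j$ and is inactive afterwards, because $x_j$ is true. This completes the induction. Thus $x_0=x_m$ is true at step $n_m$, which contradicts the activity of $a_m$ and proves the claim.

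A history therefore contains fewer than $(m+1)(2V+1)$ cycle updates, and it makes at most $3V+1$ full turns. Between two given vertices there are at most $2(3V+2)+1\le11V$ such non-backtracking walks. ∎

If a maximal cluster has no active clause at some step, its spins keep their states for the rest of the stage. Hence the stage ends quiet if every maximal cluster has at most one cycle and satisfies $11V^3<M$.

### 5.3 Clusters in random formulas

We first work in the *binomial model*, in which each possible clause is present independently with probability $p=\lfloor rN\rfloor/\big(2^L\binom NL\big)$. Conditioning on exactly $\lfloor rN\rfloor$ clauses gives the uniform model and multiplies probabilities by at most $O(\sqrt N)$.

Fix the initial amplitudes and the noise. Assume that each level contains at most $2N/B$ spins, which fails with exponentially small probability.

**Lemma 3.** *Let $r<r_L$. There are constants $B$ and $K_0$ with the following property. Conditional on all earlier stages ending quiet, with probability $1-O(1/N)$ every maximal cluster of stage $b$ has at most one cycle and at most $K_0\ln N$ variables.*

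*Proof.* **The residual formula.** Condition also on the set $O$ of old spins and on their signs. A clause with at least two variables outside $O$ was never active before stage $b$. Adding or removing such clauses does not change the earlier trajectory. They are therefore still present independently with probability $p$.

A given set of $j\ge2$ literals outside $O$ occurs as a residual clause with expected multiplicity $p_j=\binom{|O|}{L-j}p=O(N^{1-j})$. With $x=|O|/N$,

$$\rho:=2(N-|O|)\,p_2\le(1+o(1))\frac{rL(L-1)}{2^{L-1}}x^{L-2}(1-x)\le(1+o(1))\frac r{r_L}.\tag{8}$$

So $\rho$ is bounded away from 1.

**Skeletons.** Take a cluster with $k$ seeds and $g\le L$ independent cycles, and mark $q$ of its variables. Suppose an unmarked non-seed variable lies in just one clause, of length two. Delete the variable and the clause. That clause could only derive the literal of the deleted variable, so the remainder is still a cluster. Repeating this yields a *skeleton* with the same $k$, $g$ and marks.

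A variable of the skeleton is *plain* if it is unmarked, is not a seed, and lies in exactly two clauses, both of length two, with opposite signs. All other variables are *special*. We claim that their number $v$ satisfies

$$v\le6(k+q+g).\tag{9}$$

Order the clauses by first firing, and call the variable derived at that firing the *output*. Each non-seed variable first appears as an output. Let $w$ count the clauses that introduce no new variable, and let $t=\sum_a(|a|-2)$. Counting vertices and edges of the incidence graph gives

$$t+w=k+g-1 .$$

A non-seed variable that occurs with only one sign is the output of every clause containing it. So at most $w$ such variables have degree two or more, and there are at most $k+q+t$ variables of degree one. Since $\sum(\deg-2)=2g-2$ over the incidence graph, at most $k+q+t+2g$ variables have degree three or more. At most $3t$ variables lie in clauses of length three or more. Adding the seeds and marks,

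$$v\le k+q+3t+w+(k+q+t+2g),$$

which implies Eq. (9).

**Counting skeletons.** A skeleton consists of $e_j$ clauses of length $j$ on special variables, for $3\le j\le L$, and $e_2$ chains of length-two clauses that join special variables through plain ones. These numbers satisfy $\sum_{j\ge2}(j-1)e_j=v+g-1$. By Eq. (8), the expected number of chains between two given literals is at most $p_2/(1-\rho)=O(1/N)$.

Put $\delta=2/B$. Choose the seeds, the other special variables, the marks, and finally the chains and clauses. For given parameters, the expected number of skeletons is at most

$$\frac{(\delta N)^k}{k!}\,\frac{N^{v-k}}{(v-k)!}\,2^v\prod_{j=2}^L\frac{(K_1v^jN^{1-j})^{e_j}}{e_j!}\;\le\;\delta^k\,(4e^L)^v\,K_1^{v+L}\left(\frac vN\right)^{g-1}.$$

Here $K_1\ge1$ depends only on $r$ and $L$, and we used $v^i/i!\le e^v$. Summing over the $e_j$ and over $v$ subject to Eq. (9) gives at most $\delta^kK^{k+q}N^{1-g}$, where $K\ge1$ depends only on $r$ and $L$. Choose $B\ge4K$ and sum over $k\ge1$. Then

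$$\mathbb E\big[\#\text{ skeletons with }q\text{ marks and }g\text{ cycles}\big]\le K^qN^{1-g}.\tag{10}$$

**Cycles and size.** Insert the fired clauses in order of first firing. At every moment, the components are clusters. The first component to acquire more than one independent cycle has at most $L$ of them, since the new clause attaches at no more than $L$ variables to components with at most one cycle each. By Eq. (10) with $q=0$, this happens with probability $O(1/N)$.

A cluster with $g\le1$ and $V\ge q$ variables yields $\binom Vq\ge(V/q)^q$ distinct marked skeletons. Take $q=\lceil\ln N\rceil$. By Eq. (10) and Markov's inequality, such a cluster with $V\ge e^2Kq$ exists with probability at most $2Ne^{-2q}\le2/N$. ∎

*Proof of Theorem 1.* Take $M=\lceil11(K_0\ln N)^3\rceil+1$. By Lemmas 2 and 3, all $B$ stages end quiet with probability $1-O(1/N)$ in the binomial model. After the last stage, every spin is awake and no clause is active, so the formula is satisfied.

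In the uniform model, the failure probability is $O(N^{-1/2})$. By Markov's inequality, the fraction of formulas with $\mathrm{SR}(BM)<1-N^{-1/4}$ is $O(N^{-1/4})$. ∎

### 5.4 Lower bound for the spin sign method

For $\alpha\ge1-1/\Delta$, the function $F$ is nondecreasing in both arguments. The *free copy* $y_i$ of spin $i$ follows Eq. (2) with zero field and with the same initial value and noise. Free copies are independent. Since $F(\cdot,0)$ is odd, $y_i(n)$ is the sum of $\nu\xi_i(n)$ and an independent symmetric variable. We write $Q(x)=\Pr(\xi>x)$ for the Gaussian tail.

A *$d$-trap* has $L$ *hubs* $x_1,\dots,x_L$ and the central clause $(x_1\vee\dots\vee x_L)$. Each hub $x$ lies in $d$ further clauses $(\neg x\vee z_1\vee\dots\vee z_{L-1})$, whose *leaves* $z_j$ are all distinct. No other clause meets these variables. Each variable occurs positively exactly once, so all fields in a trap are at most $1/2$.

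Below, $\varepsilon=2^{-L-1}$ and $d$ is sufficiently large. The constants in Lemmas 4 and 5 do not depend on $\nu$, the schedule or the initial distribution.

**Lemma 4.** *Fix $c_1>0$. Suppose that $u\le0\le\ell$, $D>0$ and $0\le h\le\varepsilon d\beta_{n_0}$ satisfy*

$$F(x,-h)\le x-D\ \text{ on }[u-\ell,u],\qquad2\ell D+D^2\ge c_1d\nu^2 .$$

*Suppose that at step $n_0$ all leaves are negative and all hubs are below $u-\ell$. Then, with probability at least $1/2$, all hubs stay negative for $T=e^{c_2d}$ further steps, where $c_2=c_2(c_1,L)>0$.*

*Proof.* Give each leaf an auxiliary zero-field spin that starts from 0 at step $n_0$ and has the same noise. We consider two events over the next $T$ steps.

The first is that each hub always has at least $2\varepsilon d+1$ clauses whose auxiliary leaves are all negative. At each step, this count is binomial with parameters $d$ and $4\varepsilon$. By Hoeffding's inequality, the event fails with probability at most $LTe^{-2\varepsilon^2d}$.

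The second is that any $j\ge1$ consecutive noise terms of any hub sum to less than $\ell+jD$. Since $(\ell+jD)^2/j\ge2\ell D+D^2$, this fails with probability at most $LT^2e^{-c_1d/2}$. For small $c_2$, both events hold together with probability at least $1/2$.

Assume both, and suppose that the hubs have been below $u$ up to step $n$. The leaves have then felt no field, so by monotonicity they lie below their auxiliary spins. Each hub has therefore had $I\le-\varepsilon d$, and $\beta I\le-h$ because the schedule is nondecreasing.

For a given hub, let $n+1-j$ be the last step up to $n$ at which it was at most $u-\ell$. By monotonicity and the drift condition, its value at step $n+1$ is at most $u-\ell-jD$ plus $j$ consecutive noise terms. This is less than $u$, which closes the induction. ∎

**Lemma 5.** *There are $c_2,C>0$, depending only on $L$, $\alpha$ and $\Delta$, such that at each step $n\le e^{c_2d}$ the central clause is violated with probability at least $e^{-Cd}$.*

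*Proof.* Let $c_0=1$ if $\alpha\le1$. If $\alpha>1$, choose $c_0\in(0,1]$ such that $\tanh(\alpha x)\ge(1+\alpha)x/2$ on $[0,c_0]$.

**Strong noise, $\nu\sqrt d>c_0$.** Unrolling Eq. (2) with $\tanh\le1$ gives $s_i(n)\le1+Z_i+\nu\xi_i(n)$. Here $Z_i$ is symmetric and depends only on $\zeta_i$ and the earlier noise of spin $i$. All hubs are thus negative with probability at least $(Q(1/\nu)/2)^L\ge e^{-Cd}$.

From now on, $\nu\sqrt d\le c_0$. In each case below we find a deterministic $n_0\le\infty$ with two properties. At each $n\le n_0$, all hubs are negative with probability $e^{-O(d)}$. If $n_0$ is finite, the hypotheses of Lemma 4 hold at $n_0$ with probability $e^{-O(d)}$. Together these prove the lemma.

**Gain $\alpha>1$.** Take $n_0=0$, $u=-\nu\sqrt d$, $\ell=h=0$ and $D=\Delta(\alpha-1)\nu\sqrt d/2$. The drift condition follows from the choice of $c_0$. Independently, each hub starts below $u$ with probability at least $Q(\sqrt d)/2$, and each leaf starts negative with probability $1/2$.

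**Gain $\alpha<1$.** Let $n_0$ be the first step with $\beta_n\ge\nu$. The function $F$ has Lipschitz constant $\chi=1-\Delta+\Delta\max(\alpha,0)<1$ in $x$, and $\Delta$ in $h$. For $n\le n_0$, induction gives $s_i(n)\le y_i(n)+K\nu$ with $K=\Delta/(2-2\chi)$.

Each free copy is below $-K\nu$ with probability at least $Q(K)/2$. So all $O(d)$ spins of the trap are negative with probability $e^{-O(d)}$. Lemma 4 applies with $u=\ell=0$, $h=\varepsilon d\nu$ and

$$D=\Delta\tanh(\varepsilon d\nu)\ge\tfrac\Delta2\min(1,\varepsilon d\nu)\ge\tfrac\Delta2\nu\sqrt d .$$

**Gain $\alpha=1$.** Put $m_n=\min(n+1,\lceil1/\nu\rceil)$, and let $n_0$ be the first step with $\beta_n\ge\nu/\sqrt{m_n}$. Fix $n\le n_0$, and write $m=m_n$ and $\ell=\nu\sqrt m$. Since $\nu m\le2$,

$$\ell^2\le2/\sqrt d,\qquad\ell^3=(\nu m)^2\,\ell/m\le4\ell/m.\tag{11}$$

First, we show that $s_i(n)\le y_i(n)+3\ell$. This is trivial for $n=0$. Otherwise, all inputs $\beta I_i$ before step $n$ are at most $h_0=\nu/(2\sqrt{m_{n-1}})$. For $\delta\ge0$,

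$$F(y+\delta,h_0)-F(y,0)\le\delta+\Delta\big[h_0-\delta+2\tanh(\delta/2)\big].$$

If $n\le\lceil1/\nu\rceil$, the gap $s_i-y_i$ is therefore at most $nh_0\le\ell$. Otherwise $h_0\le\ell^3\le3\ell-2\tanh(3\ell/2)$, because $\ell$ is small, and the gap never exceeds $3\ell$.

Second, we show that $y_i(n)<-4\ell$ with probability bounded below by a constant. Monotonicity and Eq. (11) give

$$F(x,0)\le\max(x,-7\ell)+K\ell/m,\qquad K=4\cdot7^3/3 .$$

Write $y_i(n-m+1)=\omega+\nu\xi_i(n-m+1)$, where $\omega$ is symmetric. Let $S_j$ be the sum of the last $j$ noise terms up to step $n$. Iterating the last bound,

$$y_i(n)\le\max\Big\{\omega+S_m+K\ell,\ \max_{1\le j<m}\big(-7\ell+S_j+Kj\ell/m\big)\Big\}.$$

This is below $-4\ell$ if $\omega\le0$ and $S_j<2\ell-(K+6)j\ell/m$ for all $j\le m$.

By Kolmogorov's inequality, the event that all $S_j<2\ell$ has probability at least $3/4$. The event we need is its translate by a vector of norm $K+6$ in standard Gaussian space. Cauchy–Schwarz, applied to the likelihood ratio, bounds the probability of the translate below by $(3/4)^2e^{-(K+6)^2}$. Independently, $\Pr(\omega\le0)\ge1/2$.

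Hence all spins of the trap are below $-\ell$ with probability $e^{-O(d)}$. At $n=n_0$, take $u=0$ and $h=\min(1,\varepsilon d\ell/m)$. The slope of tanh exceeds $1/15$ on $[-2,0]$. For $x\in[-\ell,0]$ and large $d$, Eq. (11) then gives

$$F(x,-h)-x\le\Delta\big(\ell^3/3-h/15\big)\le-\Delta h/30=:-D .$$

If $h=1$, then $D^2\ge\Delta^2d\nu^2/900$. Otherwise $2\ell D=\Delta\varepsilon d\nu^2/15$. In both cases Lemma 4 applies. ∎

*Proof of Theorem 2.* Let $d=\lfloor\ln N/(5L\ln\ln N)\rfloor$, and let $X$ count the $d$-traps in the binomial model. A trap has $Ld+1$ clauses, $(L-1)(Ld+1)+1$ variables and $(d!)^Le^{O(d)}$ automorphisms. No other clause meets its variables with probability $e^{-O(d)}$. Therefore

$$\mathbb EX\ge Ne^{-Ld\ln d-O(d)}\ge N^{4/5-o(1)} .$$

Distinct traps share no variable. For two disjoint placements, only $O(d^2N^{L-2})$ possible clauses meet both, so their joint probability is the product of their probabilities times $1+O(d^2/N)$. Chebyshev's inequality gives $\Pr(X<N^{3/4})=o(N^{-1/2})$. Thus almost all formulas in the uniform model contain at least $N^{3/4}$ traps.

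Fix such a formula and any admissible hyperparameters. The traps evolve independently. With $T=\lfloor e^{c_2d}\rfloor$, Lemma 5 gives

$$\mathrm{SR}(T)\le(T+1)\big(1-e^{-Cd}\big)^{N^{3/4}}\le e^{-\sqrt N},$$

because $d=o(\ln N)$. Finally, $T\ge N^{c/\ln\ln N}$ for a suitable $c>0$, and Eq. (3) gives the bound on the TTS. ∎

### 5.5 Explicit and worst-case instances

*Proof of Theorem 3.* The seven clauses of $\Psi_N$ on $x_1,x_2,x_3$ force these variables to be true, and the other clauses force the rest. So the only solution is the all-true assignment.

For the weakest-spin method, level 1 consists of exactly two spins, both positive, with probability $\frac18(1-1/N)^{N-1}\ge1/(8e)$. Call them $i$ and $j$. On $\mathcal E$, the active clauses are then exactly the clauses $(\neg x_i\vee\neg x_j\vee x_k)$, and one step makes every spin positive. Hence $\mathrm{SR}(1)\ge(29/30)/(8e)>1/25$.

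For Eq. (4), put $f_j=(1+\phi(s_j))/2$ and $P=\sum_{j\ne i}f_j$. The three clauses with two negations on $\{i,j,k\}$ contribute $3f_jf_k-f_j-f_k$ to $2I_i$. The four extra clauses contribute $f_2(1-f_3)+f_3(1-f_2)\le P$ to $2I_1$, and similarly for spins 2 and 3. Therefore

$$2I_i\le\tfrac32P^2-(N-3)P .$$

For $N\ge30$, all fields are thus nonpositive whenever $\sum_jf_j\le0.6N$.

For the free copies, the corresponding sum has independent terms in $[0,1]$ with mean $1/2$. By Hoeffding's inequality, it exceeds $0.6N$ at a given step with probability at most $e^{-N/50}$. Until this first happens, monotonicity gives $s_i\le y_i$ for all $i$. A solution then requires all $y_i>0$, which has probability $2^{-N}$ at each step. So $\mathrm{SR}(n)\le4ne^{-N/50}$, and Eq. (3) gives the claim. ∎

*Proof of Proposition 4.* We follow the argument of Ref. [18]. Let $\tau$ be a solution, and let $j(\tau)$ be the number of single flips that turn it into a non-solution. The isolation inequality of Ref. [18] states that $\sum_\tau2^{j(\tau)-N}\ge1$, where the sum runs over all solutions of a satisfiable formula.

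Assume $\mathcal E$. While all awake spins agree with $\tau$, every active clause has a sleeping target and sets it to its value in $\tau$. Each stage then performs unit propagation and ends quiet within $N$ steps. So the machine outputs $\tau$ if all seeds agree with $\tau$. Given the levels, this has probability $2^{-k}$, where the number $k$ of seeds along this run depends only on $\tau$ and the levels.

Each of the $j(\tau)$ variables above is the only true literal of some clause. It is not a seed if the other $L-1$ variables of that clause have smaller levels. This has probability $B^{-L}\sum_{b<B}b^{L-1}\ge1/L-1/(2B)$. Hence $\mathbb Ek\le N-j(\tau)/L+1/2$.

The events for different solutions are disjoint, and $\mathcal E$ is independent of the levels and signs. Jensen's inequality gives

$$\mathrm{SR}(N^2)\ge\frac34\,2^{-(1-1/L)N-1/2}\sum_\tau2^{(j(\tau)-N)/L}\ge2^{-(1-1/L)N-1}.\qquad∎$$
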